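\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\BM}{\overline{\mathcal M}}
\newcommand{\PP}{\mathcal P}
\newcommand{\BPP}{\overline{\mathcal P}}
\newcommand{\CC}{\mathcal C}
\newcommand{\OO}{\mathcal O}
\newcommand{\NN}{\mathcal N}
\newcommand{\hk}{\lfloor k/2\rfloor}

\begin{document}

\title{Nef and ample divisor classes on the strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{strata of differentials, moduli space of curves, nef cone, ample cone}

\begin{abstract}
D.~Chen proved that $k(\kappa+\psi)-\eta$ is nef on the compactified strata of $k$-differentials. For every stratum in genus at least three, we determine all nef classes and all ample classes in the span of $\lambda,\delta,\psi_1,\dots,\psi_n$ and $\eta$. In particular, Chen's class can be improved to $\hk(\kappa+\psi)+\lceil k/2\rceil\lambda-\eta$.
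\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $k\ge1$ and a tuple of integers $\mu=(m_1,\dots,m_n)$ with sum $k(2g-2)$. The stratum $\PP^k(\mu)$ consists of the smooth complex pointed curves $(C,p_1,\dots,p_n)$ of genus $g$ that carry a $k$-differential with divisor $\sum m_ip_i$. We assume that it is nonempty. We call $p_i$ a zero if $m_i>0$ and a pole if $m_i<0$, and we also allow $m_i=0$. Let $\BPP^k(\mu)$ be the incidence variety compactification \cite{Gendron,BCGGM1,BCGGM2}. This is the closure of the stratum in the projectivized $k$th Hodge bundle over $\BM_{g,n}$, twisted by the polar part of $\mu$.

The basic divisor classes on $\BPP^k(\mu)$ are the class $\eta$ of $\OO(-1)$ and the pullbacks of the Hodge class $\lambda$, the total boundary class $\delta$ and the cotangent classes $\psi_i$. We set
$$\psi=\psi_1+\dots+\psi_n,\qquad \kappa=12\lambda-\delta,\qquad \theta=\kappa+\psi-\lambda=11\lambda-\delta+\psi.$$

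Cornalba and Harris \cite{CH} showed that $a\lambda-b\delta$ is ample on $\BM_g$ exactly when $a>11b>0$. Chen \cite{Chen} took up the same problem for the strata. He proved that $k(\kappa+\psi)-\eta$ is nef on $\BPP^k(\mu)$, and for $g\ge3$ he found the ample classes in the plane spanned by $\kappa+\psi$ and $\eta$. Later work on positivity has dealt with effective divisors in the Hodge bundle \cite{Gheorghita}, projectivity of the space of multi-scale differentials \cite{CCM} and complete subvarieties of the strata \cite{Mullane}. We know of no improvement of Chen's bound.

In this paper we solve the problem for all classes in the span of $\lambda,\delta,\psi_1,\dots,\psi_n,\eta$. We write such a class as
$$D=a\lambda+b\theta+\sum_{i=1}^n c_i\psi_i-e\eta$$
with real coefficients. For $I\subset\{1,\dots,n\}$ put $m_I=\sum_{i\in I}m_i$, and likewise for other tuples. Let $x^+=\max\{x,0\}$ and $t(m)=\min\{-m,m+k\}^+$. For $|I|\le3$ define
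$$h(I)=\begin{cases}\hk&\text{if }I=\emptyset,\\ \min_{i\in I}t(m_i)&\text{if }|I|=1,2,\\ \min\{\min_{i\in I}t(m_i),\ t(m_I+k)\}&\text{if }|I|=3.\end{cases}$$
Thus $h(I)=0$ unless $-k<m_i<0$ for all $i\in I$.

\begin{theorem}\label{thm:main}
Let $g\ge2$. The class $D$ is nef on $\BPP^k(\mu)$ if
\begin{gather}
e\ge0,\qquad a\ge ke,\label{eq:ae}\\
b+c_I\ge e\,h(I)\quad\text{for all }I\subset\{1,\dots,n\}\text{ with }|I|\le3.\label{eq:bc}
\end{gather}
Suppose that $g\ge3$, and that either $k\ge2$ or $\mu$ has no poles. Then these inequalities are also necessary for $D$ to be nef, and $D$ is ample if and only if they are all strict.
\end{theorem}

In the remaining case, that of meromorphic abelian differentials, the residue theorem changes the answer. Call a set $I$ of marked points \emph{obstructed} if
\begin{enumerate}
\item[(O1)] $I$ contains all poles and $m_I\ge-1$, or
\item[(O2)] the only nonzero entry of $\mu$ outside $I$ is a single $-1$.
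\end{enumerate}
For a set $M$ of at least two marked points, let $Y_M\subset\BM_{0,M\cup\{q\}}$ be the closure of the locus of distinct points $x_i\in\mathbb C$ such that $\prod_{i\in M}(z-x_i)^{m_i}dz$ has zero residue at $q=\infty$.

\begin{theorem}\label{thm:abelian}
Let $g\ge3$ and $k=1$, and suppose that $\mu$ has poles. Then $D$ is nef on $\BPP^1(\mu)$ if and only if
\begin{enumerate}
\item[(i)] $a\ge e\ge0$;
\item[(ii)] $b+c_I\ge0$ for every unobstructed $I$ with $|I|\le3$;
\item[(iii)] $(b\theta+\sum_{i\in M}c_i\psi_i)\cdot Y\ge0$ for every four-element set $M$ that contains all poles and has $m_M\ge0$, and for every irreducible component $Y$ of the curve $Y_M\subset\BM_{0,5}$.
\end{enumerate}
It is ample if and only if all these inequalities are strict.
\end{theorem}

Hence for every stratum of genus $g\ge3$ the nef classes $D$ form a rational polyhedral cone. We single out two special cases.

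\begin{corollary}\label{cor:three}
For all $g$, $k$ and $\mu$, the class
$$D_k=\hk(\kappa+\psi)+\lceil k/2\rceil\lambda-\eta$$
is nef on $\BPP^k(\mu)$. For $g\ge3$, the nef classes in the span of $\lambda$, $\kappa+\psi$ and $\eta$ are exactly the nonnegative combinations of $\lambda$, $\theta$ and $D_k$.
\end{corollary}

\begin{corollary}\label{cor:CH}
Suppose that $g,n\ge3$ and $\mu$ has no poles. Then $a\lambda-b\delta+c\psi-e\eta$ is ample on $\BPP^k(\mu)$ if and only if
$$e>0,\qquad a>11b+ke,\qquad b>\hk e,\qquad 3c>2b.$$
\end{corollary}

Chen's class is the sum of $D_k$ and the nef class $\lceil k/2\rceil\theta$. For $k=1$ the nefness of $D_1=\lambda-\eta$ is a quick consequence of Fujita's semipositivity theorem \cite{Fujita}.

We prove that the inequalities are sufficient in Section~\ref{sec:nef}. Following \cite{Chen}, we split a family into components and study the divisor of the tautological differential. We intersect this divisor with relatively nef classes, as is done in \cite{Chen} and, for weighted pointed curves, in \cite{Fed1}. The new step is to add the marked points one at a time, in an order dictated by $\mu$, and to compare the contributions of each point to $\eta$ and to the rest of $D$. In Section~\ref{sec:example} we construct a family of differentials for each inequality, which completes the proofs.

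\section{Preliminaries}\label{sec:prelim}

\subsection{Divisor classes on $\BM_{g,n}$}\label{subsec:classes}

See \cite{ACG} for the standard facts recalled here. The classes $\lambda$ and $\psi_i$ are nef. The class $\theta$ is nef on $\BM_g$ by \cite{CH}, and it vanishes on $\BM_{0,3}$ and $\BM_{1,1}$. Both $\lambda$ and $\theta$ are additive under the gluing maps.

Let $\pi\colon\CC\to B$ be a family of stable pointed curves of genus $\gamma$ over a smooth complete curve. Assume that its generic fiber is smooth. Let $\omega$ be its relative dualizing class and $S_j$, $j\in N$, its sections. We identify a divisor class on $B$ with its degree. Call $T\subset N$ \emph{stable} if $2\gamma-2+|T|>0$. In this case $\CC^T$ is the family obtained by forgetting the other sections and stabilizing, and its classes carry a superscript $T$. We omit the superscript $N$, and we write $T+l$ for $T\cup\{l\}$.

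Let $\delta_J$ be the boundary divisor of curves with a rational tail marked by $J$. All $\delta_J^T$ are nonnegative. For stable sets $T\subset T'$, and for $i\in T$ and $l\notin T$, we have
\begin{equation}\label{eq:forget}
\theta^{T+l}=\theta^T+\psi_l^{T+l},\qquad
\psi_i^{T'}=\psi_i^T+\sum_{\substack{J\cap T=\{i\}\\ |J|\ge2}}\delta_J^{T'},\qquad
\delta_J^T=\sum_{J'\cap T=J}\delta_{J'}^{T'}.
\end{equation}
So $\psi_i^T$ increases and $\delta_J^T$ decreases as $T$ grows. It also follows that
\begin{equation}\label{eq:psidelta}
\psi_l^T\ge\sum_{i\in J}\delta_{il}^T\qquad\text{if }J\subset T,\ l\in T\setminus J\text{ and }T\setminus J\text{ is stable}.
\end{equation}

Now let $\gamma=0$ and $N=\{q,1,\dots,\nu\}$. Put $[l]=\{1,\dots,l\}$ and $T_l=[l]+q$. For $l\ge3$, and for $U\subset[\nu]$ with $|U|\ge3$, set
$$y_l=\psi_l^{T_l},\qquad r_l=2y_l-\sum_{i=1}^{l-1}\delta_{il}^{T_l},\qquad H(U)=\psi_q^{U+q}.$$
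If $|U|=3$, then every cotangent class and every boundary class of $\CC^{U+q}$ has degree $H(U)$. In particular $r_3=0$.

\begin{lemma}\label{lem:r}
The following inequalities hold.
\begin{enumerate}
\item[(a)] $y_l-r_l\le H(1,2,l)$.
\item[(b)] $r_l\ge H(U+l)+\sum_{i\in[l-1]\setminus U}\delta_{il}^{T_l}$ for every three-element set $U\subset[l-1]$.
\item[(c)] $y_l-(r_3+\dots+r_l)\le\delta_{lq}^{T_l}$ if $l\ne4$.
\end{enumerate}
\end{lemma}

\begin{proof}
Applying \eqref{eq:psidelta} with $J=\{2,\dots,l-1\}$ gives $y_l-r_l\le\delta_{1l}^{T_l}\le H(1,2,l)$, which is (a).

For (b), let $J$ run over the subsets of $[l]$ with $l\in J$ and $2\le|J|<l$. The standard relations in genus zero give $H([l])=\sum_{J\ni i}\delta_J^{T_l}$ for each $i<l$, and $y_l+H([l])=\sum_J\delta_J^{T_l}$. Hence
$$r_l-H([l])=\sum_J\bigl(\min\{|J|-1,2\}-|J\cap U|\bigr)\delta_J^{T_l}.$$
The coefficient is $-1$ if $J\supset U$ and is nonnegative otherwise. It equals $1$ for $J=\{i,l\}$ with $i\notin U$. Since $H([l])-\sum_{J\supset U}\delta_J^{T_l}=H(U+l)$ by \eqref{eq:forget}, we get (b).

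Part (c) is an equality for $l=3$. Let $l\ge5$. By (b) we have $r_4\ge H([4])$, and for $i\ge5$
$$r_i\ge H(1,2,i)\ge\delta_{iq}^{T_i}=H([i])-H([i-1]).$$
Therefore $r_3+\dots+r_{l-1}\ge H([l-1])$. Since $y_l-r_l\le H([l])$ by (a), part (c) follows.
\end{proof}

\subsection{The boundary of the strata}\label{subsec:boundary}

A \emph{twisted $k$-differential} of type $\mu$ on a stable pointed curve consists of a nonzero meromorphic $k$-differential on each component of the normalization. It has order $m_i$ at $p_i$ and no other zeros or poles away from the nodes. The two orders at a node add up to $-2k$. If both equal $-k$, the two $k$-residues differ by the factor $(-1)^k$. The components are assigned \emph{levels}, so that at each node the branch of larger order is higher and branches of equal order have equal level.

By \cite[Theorem 1.3]{BCGGM1} and \cite[Theorem 1.5]{BCGGM2}, the points of $\BPP^k(\mu)$ are exactly those obtained as follows: take a twisted differential with levels that satisfies the global residue condition, and replace it by zero below the top level. On each component, the twisted differential is a limit of rescaled differentials along a smoothing in the stratum.

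The \emph{global residue condition} is imposed for each level $\ell$ and each connected component $Z$ of the subcurve above $\ell$. It is vacuous if $Z$ contains a marked pole, or a component on which the differential is not a $k$th power. For $k=1$ and any other $Z$, it says that the residues at the lower branches of the nodes joining $Z$ to level $\ell$ add up to zero. We need no further cases.

From now on, a \emph{rational tail} means a smooth rational component with exactly one node.

\begin{lemma}\label{lem:residue}
Let $k=1$, and suppose that $g\ge2$ and $\mu$ has poles. Let $|M|\ge2$.
\begin{enumerate}
\item[(a)] Suppose that $m_M\ge-1$ and that $i\in M$ is a pole. If $|M|=2$ or $m_M=-1$, then $Y_M$ is empty. If $|M|\ge3$, then $Y_M$ is disjoint from $\delta_{iq}$. In particular $Y_M\ne\BM_{0,M+q}$.
\item[(b)] Suppose that a point of $\BPP^1(\mu)$ has a rational tail $R$ whose set $M$ of marked points is obstructed. Then $M$ contains all poles, $m_M\ge0$ and $R\in Y_M$.
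\end{enumerate}
\end{lemma}

\begin{proof}
Up to sign, the residue that defines $Y_M$ is the coefficient of $u^{m_M+1}$ in $\prod_{j\in M}(1-x_ju)^{m_j}$. This is a homogeneous, translation invariant polynomial in the $x_j$, and it equals $1$ if $m_M=-1$. Since $m_i<0$, it is nonzero at the configuration where $x_i=1$ and all other $x_j$ vanish. Up to affine maps, this is the only configuration if $|M|=2$. If $|M|\ge3$, it is the limit of any sequence of configurations that approaches $\delta_{iq}$. This proves (a).

For (b), suppose first that $M$ satisfies (O2). Let $p\notin M$ be the simple pole, and let $\ell$ be its level. If $R$ were below $\ell$, the residue theorem on level $\ell$ and the global residue condition would force the residue at $p$ to vanish. So $R$ has level at least $\ell$. Its neighbor has order $2g-1$ at the common node, hence lies above $\ell$. Let $Z$ be the connected component containing $p$ of the subcurve of level at most $\ell$. Then $Z$ does not contain $R$, and it has poles of order at least two where it meets the rest of the curve. This gives $2p_a(Z)-2\le-3$, which is impossible.

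So $M$ satisfies (O1). In a smoothing, the vanishing cycle of the node of $R$ bounds a region without poles, so its period is zero. In the limit the residue on $R$ at the node vanishes. Thus $R\in Y_M$, and $m_M\ge0$ by (a).
\end{proof}

\section{Positivity of divisor classes on $\BPP^k(\mu)$}\label{sec:nef}

Consider a map from a smooth complete curve $B$ to $\BPP^k(\mu)$. After a finite base change, normalizing the family along the nodes of its generic fiber gives a disjoint union of families as in Section~\ref{subsec:classes}. We call them the \emph{components}. Their sections are \emph{marked points} and \emph{nodes}. If $g\ge2$, every component of genus at most one has a node.

The differential is not identically zero on some component. There, as in \cite{Chen}, its divisor gives a linear equivalence
\begin{equation}\label{eq:taut}
k\omega+\sum_{j\in N}w_jS_j\sim\pi^*\eta+V.
\end{equation}
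Here $V$ is an effective divisor supported in fibers, the $w_j$ are integers with sum $k(2-2\gamma)$, and $w_i=-m_i$ at the marked points.

\subsection{Upper bounds for $\eta$}

For $T=N$, the first two inequalities of the next lemma are those in the second part of \cite[Theorem 1.1]{Chen}.

\begin{lemma}\label{lem:eta}
Assume \eqref{eq:taut}, and let $T\subset N$ be stable. Then
\begin{align}
\eta&\le(k-w_i)\psi_i^T+\sum_{l\notin T}w_l\delta_{il}^{T+l}\qquad\text{for all }i\in T,\label{eq:A}\\
(2\gamma-2+|T|)\,\eta&\le k(\lambda+\theta^T)+\sum_{l\notin T}w_l\psi_l^{T+l}.\label{eq:B}
\end{align}
If $k\ge2$ and $T$ is a minimal stable set, then
\begin{equation}\label{eq:C}
\eta\le k\lambda+\hk\theta^T+\sum_{l\notin T}w_l^+\psi_l^{T+l}.
\end{equation}
\end{lemma}

\begin{proof}
Push \eqref{eq:taut} forward to $\CC^T$. The Cartier divisors $S_i$, for $i\in T$, and $\omega_T=\omega+\sum_{j\in T}S_j$ are nonnegative on every component of a fiber, hence on the image of $V$. We have $\omega_T\cdot S_i=0$ and $\omega_T\cdot\omega=\lambda+\theta^T$. For $l\notin T$, the identification of $\BM_{\gamma,T+l}$ with the universal curve gives $S_i\cdot S_l=\delta_{il}^{T+l}$ and $\omega_T\cdot S_l=\psi_l^{T+l}$. Intersecting with $S_i$ and with $\omega_T$ proves \eqref{eq:A} and \eqref{eq:B}.

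Inequality \eqref{eq:C} follows from \eqref{eq:B} if $\gamma\le1$, because then $\theta^T=0$. It also follows if $\gamma\ge3$, because $k/4\le\hk$. Let $\gamma=2$, so that $T=\emptyset$. On $\BM_2$ we have $\theta=\lambda+\delta_1$, so the Weierstrass divisor $W\subset\CC^T$ has class $3\omega-\pi^*\theta^T$ by \cite{EH}. Put
$$A=\tfrac14(\omega+W)=\omega-\tfrac14\pi^*\theta^T.$$
Then $A\cdot S_l\le\omega\cdot S_l=\psi_l^{T+l}$. Moreover $A\cdot S_l\ge0$. This is clear if $S_l\not\subset W$, and otherwise it follows from adjunction, since $W$ is reduced on the generic fiber. As $A$ is relatively ample, intersecting with $A$ gives
$$2\eta\le k\bigl(\lambda+\tfrac12\theta^T\bigr)+\sum_lw_l^+\psi_l^{T+l},$$
which implies \eqref{eq:C}.
\end{proof}

In one case we need a bound of a different kind. It comes from an eigenbundle of the Hodge bundle of a cyclic cover. Fedorchuk \cite{Fed2} studied these semipositive bundles on $\BM_{0,n}$ and their determinants. We include the computation that we need. Let $\phi(x)=\{x\}(1-\{x\})$, where $\{x\}$ is the fractional part.

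\begin{lemma}\label{lem:cyclic}
Assume \eqref{eq:taut} with $\gamma=0$ and $w_j<k$ for all $j$. Then $\eta\le k\Lambda$, where
$$\Lambda=\frac12\sum_{j\in N}\phi(w_j/k)\psi_j-\frac12\sum\phi(w_J/k)\delta_J$$
and the second sum runs over the boundary divisors of $\BM_{0,N}$.
\end{lemma}

\begin{proof}
After a base change, we may assume that $\eta=k\zeta$ for a line bundle $\zeta$, that $k$ divides all multiplicities of $V$, and that each node of a fiber has local equation $xy=\tau^\ell$ with $k\mid\ell$. Replace $\CC$ by its minimal resolution and $V$ by its pullback. Put
$$G=\frac1k\Bigl(V-\sum w_jS_j\Bigr),\qquad\Theta=\lceil G\rceil-G,\qquad\NN=\OO(\lceil G\rceil)\otimes\omega^{-1}\otimes\pi^*\zeta.$$
Then $\NN^k\cong\OO(k\Theta)$, and $\Theta$ has simple normal crossing support and coefficients in $[0,1)$. Let $f\colon X\to B$ be a resolution of the associated cyclic cover. By \cite[\S3]{EV}, $R^i\pi_*(\omega\otimes\NN)$ is a direct summand of $R^if_*\omega_{X/B}$. So it is nef for $i=0$ \cite{Fujita,Viehweg} and torsion free for $i=1$ \cite{Kollar}. For $i=1$ it is therefore zero, because $\NN$ has positive degree on the fibers. Since $w_j<k$, the divisor $\lceil G\rceil$ is effective, so $\zeta$ is a subsheaf of the nef bundle $\pi_*(\omega\otimes\NN)$. By Riemann--Roch,
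$$\zeta\le\deg\pi_*(\omega\otimes\NN)=\tfrac12\,\Theta\cdot(\Theta+\omega).$$

The horizontal part of $\Theta$ is $\sum\{w_j/k\}S_j$, and it gives the first sum in $\Lambda$. The vertical part lies on the chains of $(-2)$-curves, which miss the sections and have degree zero on $\omega$. Consider the chain over a node $xy=\tau^\ell$ of type $\delta_J$, together with the two adjacent components. The multiplicities of $G$ along it form an arithmetic progression with $\ell$ steps and integral ends. Intersecting $G$ with the part of the fiber on one side shows that the step is $\pm w_J/k$ modulo $\mathbb Z$. So consecutive multiplicities of $\Theta$ differ by $\beta$ or $\beta-1$, where $\beta=\{\mp w_J/k\}$. These differences add up to zero, so $\beta-1$ occurs $\ell\beta$ times. The contribution of the chain to $\Theta^2$ is minus the sum of their squares, which is $-\ell\beta(1-\beta)$. This gives the second sum in $\Lambda$.
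\end{proof}

\subsection{The inequality on one component}

\begin{proposition}\label{prop:component}
Assume \eqref{eq:ae} and \eqref{eq:bc}, with $c_i=-d_i\le0$ for all $i$. Consider a component that has a node or has genus $\gamma\ge2$. Put $d_j=0$ at its nodes, and let
$$L=a\lambda+b\theta-\sum_{j\in N}d_j\psi_j.$$
Then $L\ge a\lambda$. If the component satisfies \eqref{eq:taut}, then also $L\ge e\eta$.
\end{proposition}

\begin{proof}
Put $t_j=\hk$ at the nodes and $t_j=t(m_j)$ at the marked points. Order $N$ so that the nodes come first and $t_j$ is nonincreasing. By \eqref{eq:bc}, we have $b\ge e\hk$ and
\begin{equation}\label{eq:pair}
b-d_l\ge et_l,\qquad b-d_l-d_i\ge et_l\quad\text{for }i<l.
\end{equation}
Let $T_\circ$ be the smallest stable initial segment of $N$. For $l\notin T_\circ$, let $T_l$ be the initial segment that ends at $l$, and put $y_l=\psi_l^{T_l}$. Note that $d_i\psi_i^{T_\circ}=0$ for $i\in T_\circ$, since $T_\circ$ consists of a node when $\gamma=1$. So \eqref{eq:forget} gives
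\begin{equation}\label{eq:steps}
L=a\lambda+b\theta^{T_\circ}+\sum_{l\notin T_\circ}L_l,\qquad L_l=(b-d_l)y_l-\sum_{i<l}d_i\delta_{il}^{T_l}.
\end{equation}

We will see that every $L_l$ is nonnegative, which proves the first claim. For the second claim we may then assume that $\eta>0$. By \eqref{eq:A} with $T=N$, this forces $w_j<k$ for all $j$. If $k=1$, then $\eta$ is a subsheaf of the Hodge bundle, which is nef \cite{Fujita}. Hence $\eta\le\lambda$ and we are done. So when bounding $\eta$ we assume that $k\ge2$. Call $j$ \emph{heavy} if $w_j>k/2$. Then $k-w_j\le t_j$ for heavy $j$, and $w_j^+\le t_j$ for all other $j$. Both are equalities at the marked points.

\smallskip\noindent\emph{Step 1. Components that are not rational tails.}
Here \eqref{eq:psidelta} applies to the set $J$ of marked points that precede $l$. Together with \eqref{eq:pair} it gives $L_l\ge et_ly_l$, so
$$L\ge e\Bigl(k\lambda+\hk\theta^{T_\circ}+\sum_{l\notin T_\circ}t_ly_l\Bigr).$$
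If no point outside $T_\circ$ is heavy, the bracket is at least $\eta$ by \eqref{eq:C}. Otherwise let $j$ be the last heavy point. For $l>j$ we have $\delta_{jl}^{T_j+l}\le\psi_l^{T_j+l}\le y_l$. So \eqref{eq:A} with $T=T_j$ and $i=j$ gives $\eta\le\sum_{l\ge j}t_ly_l$, and again $L\ge e\eta$.

\smallskip\noindent\emph{Step 2. A lower bound for rational tails.}
Now let $\gamma=0$ and $N=\{q,1,\dots,\nu\}$, where $q$ is the node. If $\nu=2$, then $L=0$, and $\eta\le0$ by \eqref{eq:A}. So let $\nu\ge3$. Choose $u\in\{1,2\}$ with $d_u=\min\{d_1,d_2\}$, and put $s=d_u$. For $l\ge3$, choose $v\in[l-1]\setminus\{u\}$ with $d_v$ maximal, and put
$$I_l=\{u,v,l\},\qquad\alpha_l=b-d_u-d_v-d_l.$$
By \eqref{eq:psidelta} with $J=[l-1]\setminus\{u\}$, we have $\sum_{i=1}^{l-1}(d_i-s)\delta_{il}^{T_l}\le(d_v-s)y_l$. Hence
\begin{equation}\label{eq:tail}
L_l\ge\alpha_ly_l+sr_l.
\end{equation}
By \eqref{eq:bc} and \eqref{eq:pair}, we have $\alpha_l\ge e\,h(I_l)\ge0$ and $\alpha_l+s\ge et_l$. Since $r_l\ge0$ by Lemma~\ref{lem:r}(b), we get $L_l\ge0$. Moreover
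\begin{equation}\label{eq:z}
L_l\ge et_lz+\sigma(r_l-z)\qquad\text{if }0\le z\le\min\{y_l,r_l\}\text{ and }0\le\sigma\le s.
\end{equation}
Note also that $h(I_l)=\min\{t_l,\ w_{I_l}-k,\ 2k-w_{I_l}\}^+$. If $t_l>0$, the ordering gives
\begin{equation}\label{eq:order}
t_l\le w_i\le k-t_l\qquad\text{for }1\le i\le l.
\end{equation}

\smallskip\noindent\emph{Step 3. Rational tails on which no $l\ge3$ is heavy.}
Put $z_l=H(1,2,l)\le y_l$ and $\sigma=(et_3-\alpha_3)^+\le s$. For $l\ge4$, Lemma~\ref{lem:r}(b) and \eqref{eq:forget} give
$$r_l\ge H(1,2,3,l)\ge z_l+\delta_{12l}^{T_l}.$$
Also $z_3=y_3=\delta_{12}^{T_3}=\delta_{12}+\sum_{l\ge4}\delta_{12l}^{T_l}$. Adding \eqref{eq:tail} for $l=3$ and \eqref{eq:z} for $l\ge4$, we obtain
$$L\ge e\sum_{l\ge3}t_lz_l-\sigma\delta_{12}.$$
We have $\sigma\le e(k-w_1-w_2)^+$. Indeed, if $t_3=0$, then $\sigma=0$. Otherwise $w_3=t_3$, and \eqref{eq:order} gives $2k-w_{[3]}\ge t_3$, so that $h(I_3)\ge t_3-(k-w_1-w_2)^+$. It thus suffices to prove
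\begin{equation}\label{eq:light}
\eta\le\sum_{l\ge3}w_lz_l-(k-w_1-w_2)^+\delta_{12}.
\end{equation}

For $w_1+w_2\ge k$, this is \eqref{eq:B} with $T=\{q,1,2\}$. Otherwise let $A$ be the pullback of $\omega_T$ to $\CC$. Let $\Gamma$ be the sum of the rational tails marked by $\{1,2\}$ in the fibers, each counted with the local intersection number of $B$ and $\delta_{12}$. Then $\Gamma$ is Cartier. It has degree $-1$ on each of these tails, where $A$ has degree $1$, and it is nonnegative on the other components of the fibers. So $A+\Gamma$ is relatively nef, of degree one on a fiber. Since $\Gamma\cdot(k\omega+\sum w_jS_j)=(w_1+w_2-k)\delta_{12}$, intersecting \eqref{eq:taut} with $A+\Gamma$ proves \eqref{eq:light}.

\smallskip\noindent\emph{Step 4. Rational tails whose last heavy point is $j\ge3$.}
For $l>j$, put $z_l=\delta_{jl}^{T_j+l}$ if $w_l>0$, and $z_l=0$ otherwise. Then $z_l\le H(1,j,l)\le\min\{y_l,r_l\}$, by Lemma~\ref{lem:r}(b) with $U=\{1,2,j\}$. By \eqref{eq:A},
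$$\eta\le E:=t_jy_j+\sum_{l>j}t_lz_l.$$
Put $\sigma=(et_j-\alpha_j)^+\le s$. Adding \eqref{eq:tail} for $l\le j$ and \eqref{eq:z} for $l>j$, we obtain
$$L\ge eE-\sigma\Phi,\qquad\Phi=y_j-\sum_{l=3}^jr_l-\sum_{l>j}(r_l-z_l).$$
We distinguish three cases.

\emph{Case 1: $w_\nu\le0$.} Then $\nu>j$ and $z_\nu=0$. By Lemma~\ref{lem:r}(a) and (b),
$$\Phi\le y_j-r_j-r_\nu\le H(1,2,j)-H(1,2,j,\nu)\le0,$$
so $L\ge e\eta$. In the other two cases $w_\nu>0$, and then $w_1,\dots,w_\nu$ are all positive by \eqref{eq:order}.

\emph{Case 2: $w_\nu>0$ and $(j,\nu)\ne(4,4)$.} Put $\Delta=\delta_{jq}^{T_j}$. If $j\ne4$, then $\Phi\le\Delta$ by Lemma~\ref{lem:r}(c). If $j=4<\nu$, then parts (a) and (b) of that lemma give $y_4-r_4\le H([4])$ and $r_5-z_5\ge H([3])$. So again $\Phi\le H([4])-H([3])=\Delta$.

Write $I_j=\{u,v,j\}$. Since $w_j=k-t_j$, we have $w_{I_j}-k\ge t_j$ by \eqref{eq:order}, and
$$2k-w_{I_j}=t_j-(w_u+w_v-k)\ge t_j-(w_{[j-1]}-k).$$
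Hence $\sigma\le e(w_{[j-1]}-k)^+$. Now apply \eqref{eq:A} with $i=j$ and $T=[j]$, so that the node is forgotten. By \eqref{eq:forget}, we have $\psi_j^{[j]}=y_j-\Delta$ and $\delta_{jl}^{[j]+l}=z_l+\delta_{jlq}^{T_j+l}\le z_l+\Delta$. As $w_N=2k$, we get
$$\eta\le t_j(y_j-\Delta)+w_q\Delta+\sum_{l>j}w_l(z_l+\Delta)=E-(w_{[j-1]}-k)\Delta.$$
Together with $\eta\le E$, this gives $e\eta\le eE-\sigma\Delta\le L$.

\emph{Case 3: $w_\nu>0$ and $j=\nu=4$.} By Lemma~\ref{lem:cyclic}, it suffices to show that the class $L-ek\Lambda$ is nef on the del Pezzo surface $\BM_{0,5}$. Its cone of curves is spanned by the ten curves $\delta_J$ with $|J|=2$. We have $L\cdot\delta_J=b-d_I$, where $I=[4]\setminus J$. Let $x_1,\dots,x_4$ be the fractional parts of $w_J/k$ and of the three numbers $w_i/k$ with $i\in N\setminus J$. Their sum $\rho$ lies in $\{0,1,2,3\}$, and
$$2\Lambda\cdot\delta_J=\sum_{i=1}^4\phi(x_i)-\sum_{i=2}^4\phi(x_1+x_i).$$
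This expression vanishes if $\phi(x)$ is replaced by $x(\rho-x)$. So it is zero for $\rho\le1$, and also for $\rho=3$ by the symmetry $x_i\mapsto1-x_i$. For $\rho=2$, we use that $\phi(x)=x(2-x)-1+|x-1|$ on $[0,2]$ and get
$$\Lambda\cdot\delta_J=\frac12\Bigl(1-\sum_{i=2}^4|x_1+x_i-1|\Bigr)=\min_i\min\{x_i,1-x_i\}.$$
The numbers $w_i/k$ with $i\in I$ occur among the $x_i$. If $|I|=3$, the remaining one is $2-w_I/k$. Hence $k\Lambda\cdot\delta_J\le h(I)$, and \eqref{eq:bc} finishes the proof.
\end{proof}

\subsection{Sufficiency of the inequalities}

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:main}]
We have $h(I')\ge h(I)$ for $I'\subset I$. So \eqref{eq:bc} still holds after each $c_i$ is replaced by $\min\{c_i,0\}$. As the $\psi_i$ are nef, we may assume that all $c_i\le0$. The degree of $D+e\eta$ on $B$ is the sum of the numbers $L$ over all components. By Proposition~\ref{prop:component}, they are all nonnegative and one of them is at least $e\eta$.
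\end{proof}

If all $c_i=0$, the proof of Proposition~\ref{prop:component} works with every section regarded as a node, and it then needs no assumption on $g$. Hence $\theta$ and $D_k=k\lambda+\hk\theta-\eta$ are nef in every genus.

\begin{proof}[Proof of sufficiency in Theorem~\ref{thm:abelian}]
We saw that for $k=1$ a component satisfying \eqref{eq:taut} has $\eta\le\lambda$. So it suffices to prove that $b\theta+\sum c_i\psi_i\ge0$ on every component.

A rational tail with an obstructed set $M$ of marked points moves in $Y_M$, by Lemma~\ref{lem:residue}. If $|M|\le3$, it is therefore constant, and if $|M|=4$, we conclude by (iii). We treat all other components using only (ii). Subsets of unobstructed sets are unobstructed, so we may again assume that $c_i=-d_i\le0$. We use \eqref{eq:steps}, where the marked points can now be ordered freely.

Since the stratum is nonempty, its poles have total order at least two. So every obstructed set contains both a pole and a zero. Suppose that the component carries an obstructed pair. Then $\mu$ has only one pole or only one zero, and that point $l$ belongs to every obstructed set. Put $l$ last. The proofs above that $L_i\ge0$ for $i<l$ involve only unobstructed sets, so they remain valid. By Lemma~\ref{lem:residue}, $\delta_{il}=0$ whenever $\{i,l\}$ is obstructed. Let $J$ be the set of the other marked points that precede $l$. Then $N\setminus J$ contains the nodes and an obstructed pair, so it is stable. Hence $L_l\ge0$ by \eqref{eq:psidelta} and (ii).

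Suppose now that the component carries no obstructed pair. The earlier proof applies unless the component is a rational tail that carries an obstructed triple. Its set of marked points is then obstructed, so we may assume that $\nu\ge5$.

If one of the marked points has order zero, label it $1$. Every triple on the tail that contains it is unobstructed. Two applications of \eqref{eq:psidelta} give $L_l\ge(b-d_l-d_1-\max_{1<i<l}d_i)y_l\ge0$.

Otherwise $\mu$ has at least five nonzero entries, so no triple satisfies (O2). Give the label $\nu$ to a pole. Then $\alpha_l\ge0$ for $l<\nu$, and $\alpha_\nu\ge-s$. By \eqref{eq:tail} and Lemma~\ref{lem:r}(c),
$$L\ge s(r_3+\dots+r_\nu-y_\nu)\ge-s\,\delta_{\nu q},$$
and $\delta_{\nu q}=0$ by Lemma~\ref{lem:residue}.
\end{proof}

\section{Special families of differentials}\label{sec:example}

Throughout this section $g\ge3$. For each inequality in Theorems~\ref{thm:main} and~\ref{thm:abelian}, we exhibit a complete curve in $\BPP^k(\mu)$ on which the degree of $D$ is the difference of the two sides.

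\begin{example}\label{ex:chen}
By \cite[Examples 4.1 and 4.2]{Chen}, every $\BPP^k(\mu)$ contains a pencil of elliptic tails with $(\lambda,\theta,\psi_i,\eta)=(1,0,0,k)$, and a line in a fiber over $\BM_{g,n}$ with $(\lambda,\theta,\psi_i,\eta)=(0,0,0,-1)$. The degrees of $D$ on them are $a-ke$ and $e$.
\end{example}

For \eqref{eq:bc} we lift the test curves of \cite{Faber,GKM} to the stratum. A \emph{family of type $I$} has a rational component $R$ that carries the marked points in $I$ and $4-|I|$ nodes. The cross-ratio of these four points runs through $\BM_{0,4}$, and the other components are fixed. Then $\lambda=0$ and $\theta=1$, while $\psi_i=1$ for $i\in I$ and $\psi_i=0$ otherwise. So $D$ has degree $b+c_I-e\eta$, and we need such a family with $\eta=h(I)$.

It suffices to give a twisted differential for the general cross-ratio. We do so by listing orders. Any orders with sum $-2k$ are realized at any distinct points of $\mathbb P^1$.

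\begin{example}[The case $h(I)>0$]\label{ex:positive}
Give $R$ poles of the following orders, with the marked points listed first:
$$\begin{array}{ll}
(\hk,\ \hk,\ \lceil k/2\rceil,\ \lceil k/2\rceil)&\text{if }I=\emptyset,\\
(-m_i,\ -m_i,\ k+m_i,\ k+m_i)&\text{if }I=\{i\},\\
(-m_i,\ -m_j,\ k+m_i,\ k+m_j)&\text{if }I=\{i,j\},\\
(-m_i,\ -m_j,\ -m_l,\ 2k+m_I)&\text{if }I=\{i,j,l\}.
\end{array}$$
These orders lie strictly between $0$ and $k$. Attach a rational curve $C$ at all nodes of $R$, and put $g'=g-3+|I|$. If $g'=0$, place the marked points on $C$. Otherwise join $C$ to a rational curve $C'$ at $g'+1$ nodes, and place the remaining marked points on $C'$. There is at least one of them, since $I$ consists of poles. On $C$ give $g'$ of the new nodes order zero. The last one then has order greater than $-k$. So $R$ lies above $C$, and $C$ lies above $C'$. The differential on $R$ is not a $k$th power, so the global residue condition is vacuous.

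Rename the four pole orders $w_1\ge\dots\ge w_4$. When the first point meets the $j$th, the component containing them has multiplicity $(k-w_1-w_j)^+$ in the divisor $V$ of \eqref{eq:taut}. This is zero for $j=2,3$. Intersecting \eqref{eq:taut} with $S_1$ gives
$$\eta=k-w_1-(k-w_1-w_4)^+=\min\{k-w_1,w_4\}=h(I).$$
\end{example}

In the remaining examples the top level is a single fixed component with a fixed differential, so $\eta=0$.

\begin{example}[The case $h(I)=0$]\label{ex:zero}
Choose the top component $C_0$ as follows.
\begin{enumerate}
\item[(a)] If $k\ge2$, so that $I\ne\emptyset$, take a rational curve with $g+1$ nodes of orders $-1,-1,1-k,1-k,0,\dots,0$.
\item[(b)] If $k=1$ and the poles outside $I$ have total order at least two, take a rational curve that carries these poles and $g+1$ nodes of nonnegative order.
\item[(c)] If $k=1$ and $\mu$ has no poles, take an elliptic curve with $g$ nodes of order zero.
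\end{enumerate}
Attach $R$ at $3-|I|$ of these nodes and a rational curve $C$ at the others. Join $R$ and $C$ at one node, and place the remaining marked points on $C$. The result has genus $g$. The orders at the last node are determined by the degree, and they fix the relative level of $R$ and $C$. If the levels are equal, rescale the differential on $C$ to match the $k$-residues.

In (a) and (b), the global residue condition is vacuous for any subcurve that contains $C_0$. The only other subcurve to consider is $R$, when $|I|=3$ and $R$ is above $C$. Then $m_I<-k$, so $R$ contains a marked pole. In (c), if one of $R$ and $C$ is above the other, it meets $C_0$, because it must have a pole. So the subcurve above any level is connected, and the condition follows from the residue theorem.

The component $C$ is stable, except in (c) for $\mu=(4)$. In that case, for $I=\{1\}$ we omit $C$ and attach all three nodes of $R$ to $C_0$. For $I=\emptyset$ we give $R$ the orders $(-2,0,0,0)$. We attach an elliptic tail at its pole, and a rational curve with orders $(4,-2,-2,-2)$ at its other three nodes. The residue theorem applies as before.
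\end{example}

\begin{example}[The remaining unobstructed sets]\label{ex:abelian}
Let $k=1$, and suppose that $\mu$ has poles. Let $I$ be unobstructed, and suppose that the poles outside $I$ have total order at most one. Then $I$ contains a pole. If $m_I\ge-1$, the complement of $I$ contains one simple pole $p$ and at least one zero.

Suppose first that $m_I\le-1$. If $m_I\le-2$, give the nodes of $R$ nonnegative orders. If $m_I=-1$, give them the orders $-1,0,\dots,0$. In that case attach at the first node a rational curve that carries $p$ and one further node, of order zero, and match the residues by rescaling. In both cases $4-|I|$ nodes of nonnegative order remain free.

Attach at these nodes a curve $C$ of genus $g-4+|I|$ that carries the remaining marked points and one extra double pole with zero residue. Such a curve exists in positive genus by \cite[Th\'eor\`eme 1.1]{GT}, which realizes in each meromorphic stratum all residues that have sum zero and are nonzero at the simple poles. In genus zero we have $|I|=1$. With the extra pole at infinity, its residue is then a linear form in the positions of the other points with at least three nonzero coefficients, so it vanishes for some distinct positions. Finally, attach an elliptic tail at the extra pole and make it the top level. The global residue condition holds because that residue is zero and $R$ contains a marked pole.

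Suppose next that $m_I\ge0$. Then $|I|\ge2$ and $m_I\le2g-2$. The top component $C_0$ carries a holomorphic differential, whose orders at the nodes are
$$\begin{array}{ll}
(m_I,\ 2g-2-m_I)&\text{if }|I|=3,\\
(m_I-2,\ 0,\ 2g-2-m_I)&\text{if }|I|=2\text{ and }m_I\ge2,\\
(m_I,\ 2g-4-m_I)&\text{if }|I|=2\text{ and }m_I\le1.
\end{array}$$
Attach a rational curve $C$ containing $p$ at the last node, and attach $R$ at the others. In the first two cases, $C$ carries all marked points outside $I$. In the third case, $R$ and $C$ each have one more node, of order $0$ and $2g-3-m_I$ respectively. At these two nodes we attach a lower rational curve that carries the remaining marked points.

Put $R$ and $C$ on the same level. The global residue condition then says that the residues at all marked poles add up to zero. The sum of the residues at the marked poles of $R$ is nonzero for a general cross-ratio. To see this, let the nodes of $R$ come together and apply Lemma~\ref{lem:residue}(a). So the condition can be met by rescaling the differential on $C$.
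\end{example}

\begin{example}\label{ex:Y}
Let $M$ and $Y$ be as in Theorem~\ref{thm:abelian}(iii). Fix a holomorphic differential of genus $g$ with orders $m_M$ and $m_i$, $i\notin M$. At the point of order $m_M$ attach the rational curves parameterized by $Y$. The global residue condition holds by the definition of $Y_M$, and $D$ has degree $(b\theta+\sum_{i\in M}c_i\psi_i)\cdot Y$.
\end{example}

\begin{proof}[End of the proofs]
Examples~\ref{ex:chen}--\ref{ex:Y} show that the inequalities of Theorems~\ref{thm:main} and~\ref{thm:abelian} are necessary for nefness, and that they are strict if $D$ is ample. Conversely, suppose that they are all strict. The class $A=(k+1)(\kappa+\psi)-\eta$ is ample by \cite[Corollary 1.2]{Chen}. For small $\varepsilon>0$, the class $D-\varepsilon A$ still satisfies the inequalities, so it is nef. Hence $D$ is ample.

The first claim of Corollary~\ref{cor:three} was proved in Section~\ref{sec:nef}. The second follows from the identity
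$$a\lambda+b\theta-e\eta=(a-ke)\lambda+(b-\hk e)\theta+eD_k,$$
because the empty set is never obstructed. For Corollary~\ref{cor:CH}, write the class as $(a-11b)\lambda+b\theta+(c-b)\psi-e\eta$ and note that $h(I)=0$ for $I\ne\emptyset$. The inequalities for $|I|=1,2$ follow from those for $|I|=0,3$.
\end{proof}

\begin{remark}
The two theorems do give different cones. If $k=1$, $n=3$ and $\mu$ has a pole, then $2\theta-\psi$ is nef by Theorem~\ref{thm:abelian}, although it violates \eqref{eq:bc}. The assumption $g\ge3$ cannot be dropped from the necessity statements: $\kappa+\psi$ is ample on $\BPP^1(2)$, as observed in \cite{Chen}. Finally, the necessity statements concern the whole stratum. When it is disconnected, the inequalities remain sufficient on the closure of each connected component, but we do not claim that they are necessary there.
\end{remark}

\begin{thebibliography}{99}

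\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem{BCGGM1} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Compactification of strata of abelian differentials}, Duke Math. J. 167 (2018), 2347--2416.

\bibitem{BCGGM2} M.~Bainbridge, D.~Chen, Q.~Gendron, S.~Grushevsky and M.~M\"oller, \emph{Strata of $k$-differentials}, Algebr. Geom. 6 (2019), 196--233.

\bibitem{Chen} D.~Chen, \emph{Positivity of divisor classes on the strata of differentials}, arXiv:1803.11268.

\bibitem{CCM} D.~Chen, M.~Costantini and M.~M\"oller, \emph{On the Kodaira dimension of moduli spaces of Abelian differentials}, arXiv:2204.11943.

\bibitem{CH} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to families of stable varieties, with applications to the moduli space of curves}, Ann. Sci. \'Ecole Norm. Sup. 21 (1988), 455--475.

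\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{The Kodaira dimension of the moduli space of curves of genus $\ge23$}, Invent. Math. 90 (1987), 359--387.

\bibitem{EV} H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, Birkh\"auser, 1992.

\bibitem{Faber} C.~Faber, \emph{Intersection-theoretical computations on $\BM_g$}, arXiv:alg-geom/9504005.

\bibitem{Fed1} M.~Fedorchuk, \emph{Moduli of weighted stable curves and log canonical models of $\BM_{g,n}$}, arXiv:1004.4938.

\bibitem{Fed2} M.~Fedorchuk, \emph{Cyclic covering morphisms on $\overline M_{0,n}$}, arXiv:1105.0655.

\bibitem{Fujita} T.~Fujita, \emph{On K\"ahler fiber spaces over curves}, J. Math. Soc. Japan 30 (1978), 779--794.

\bibitem{Gendron} Q.~Gendron, \emph{The Deligne--Mumford and the incidence variety compactifications of the strata of $\Omega\mathcal M_g$}, arXiv:1503.03338.

\bibitem{GT} Q.~Gendron and G.~Tahar, \emph{Diff\'erentielles ab\'eliennes \`a singularit\'es prescrites}, J. \'Ec. polytech. Math. 8 (2021); arXiv:2103.03165.

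\bibitem{Gheorghita} I.~Gheorghita, \emph{Effective divisors in the projectivized Hodge bundle}, arXiv:1812.05024.

\bibitem{GKM} A.~Gibney, S.~Keel and I.~Morrison, \emph{Towards the ample cone of $\overline M_{g,n}$}, J. Amer. Math. Soc. 15 (2002), 273--294.

\bibitem{Kollar} J.~Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. 123 (1986), 11--42.

\bibitem{Mullane} S.~Mullane, \emph{Semipositivity and complete subvarieties of projectivised strata of holomorphic differentials}, arXiv:2610.41287.

\bibitem{Viehweg} E.~Viehweg, \emph{Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces}, Adv. Stud. Pure Math. 1 (1983), 329--353.

\end{thebibliography}

\end{document}
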